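# Optimal strategies in request-response games: singly exponential bounds and their tightness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horn, Thomas, Wallmeier and Zimmermann proved that request-response games have finite-state strategies that minimise the long-run average of waiting-time penalties. Their bounds on waiting times, memory and running time are doubly exponential. We prove singly exponential bounds. For polynomial penalties the threshold problem is EXPTIME-complete, and PSPACE-complete with one player. With s vertices, k conditions and identity penalties, optimal play needs only waiting times polynomial in s2^k. In that case the worst-case memory and running time are both (s2^k)^{Θ(k)}, with unconditional lower bounds. In contrast, a (1+ε)-optimal strategy needs only (2k/ε)^{O(k)}s^{O(1)} time and memory.

## 1. Introduction

### The problem

A *request-response (RR) game* is played on a directed graph (V,E) with s vertices and no dead ends. Each vertex belongs to Player 0 or Player 1, who chooses the next vertex. There are k ≥ 1 conditions (Q_j,P_j) with Q_j,P_j ⊆ V. Player 0 wins if, for every j, each visit to Q_j (a request) is answered by a simultaneous or later visit to P_j.

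A *configuration* is a pair x = (v,t), where t ∈ ℕ^k lists the waiting times. A move to v′ replaces t_j by

- 0, if v′ ∈ P_j, or if t_j = 0 and v′ ∉ Q_j;
- t_j + 1 otherwise.

A play from v starts with t_j = 1 if v ∈ Q_j∖P_j, and with t_j = 0 otherwise. Condition j is *open* when t_j > 0, and *closed* otherwise.

Each condition has a nondecreasing, unbounded *penalty* f_j: ℕ → ℕ. Put p(v,t) = Σ_j f_j(t_j). The *cost* of a play x_0x_1… is

$$\limsup_{m\to\infty}\frac1m\sum_{i<m}p(x_i).$$

For a strategy σ of Player 0, val(σ,v) is the supremum of the costs of the plays from v consistent with σ. Let val(v) = inf_σ val(σ,v). A strategy is *optimal* if it attains val(v) for every v. A finite-state strategy updates its memory state on each new vertex and chooses moves from the current vertex and memory state. The *threshold problem* asks whether val(v) ≤ β, for a rational β given in binary.

*Identity penalties* are f_j(t) = t. *Polynomial penalties* are nonconstant polynomials with coefficients in ℕ, given by their full coefficient lists in binary. Logarithms are to base 2.

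### Previous results

Winning strategies need only 2^{O(k)} memory states [2]. Deciding the winner is EXPTIME-complete, and NP-complete if only Player 0 has choices [3].

Horn, Thomas, Wallmeier and Zimmermann [1] proved that optimal finite-state strategies exist and are computable when the penalties are strictly increasing. They bound the waiting times by a quantitative form of Dickson's lemma. Their bound exceeds s^{2^{k−1}}, so memory and running time are doubly exponential even for identity penalties. They ask for the exact complexity, for approximation algorithms, and whether there is a tradeoff between the size and quality of strategies. To my knowledge, their bounds have not been improved.

Czerwiński, Gogacz and Kopczyński [4] showed that this form of Dickson's lemma does require a doubly exponential bound. That limits the method of [1], but it is not a lower bound for optimal strategies. Weinert [5] gives an exponential-time algorithm for a different objective, the maximal waiting cost. Klaška et al. [6] prove PSPACE-hardness of a related one-player maintenance problem whose payoff functions are given by tables.

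### New results

Throughout, put

$$n=s2^k,\qquad B=\sum_j f_j(kn),\qquad \theta=\min\{t\ge1: f_j(t)\ge 2(B+1)\text{ for all }j\}.$$

**Theorem 1 (upper bounds).** Choose T by any applicable row of the following table.

| Penalties | T |
|---|---|
| arbitrary | 2sθ^k |
| polynomial, of degree ≤ d, with all f_j(1) ≤ W | W(2^{2d+3}n(B+1))^d |
| identity | 5k²n² |

Then Player 0 has an optimal strategy with at most (T+1)^k memory states that, from her winning region, keeps all waiting times at most nT.

Given the values f_j(0),…,f_j(nT), all values val(v) and an optimal finite-state strategy can be computed in time polynomial in s(nT+1)^k and Σ_j f_j(nT). For identity penalties, time and memory are (s2^k)^{O(k)}.

The first row gives singly exponential waiting times and memory whenever θ is singly exponential. Two examples:

- For strictly increasing penalties, θ ≤ 2(B+1). This covers all such penalties of at most polynomial growth.
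- If all f_j equal one strictly increasing convex function f with f(0) = 0, then θ ≤ (2k+2)kn, however fast f grows.

**Theorem 2 (complexity).** For polynomial penalties, the threshold problem is EXPTIME-complete. It is PSPACE-complete if Player 1 has no choices. Both hardness results hold for identity penalties, even if every play from v is winning.

**Theorem 3 (tightness).** There are constants c, C > 0 such that the following hold for identity penalties.

- (a) For all k ≥ C and s ≥ k^C, there is a game with s vertices and k conditions in which every optimal finite-state strategy has at least (s2^k)^{ck} memory states.
- (b) For every fixed k ≥ C, the threshold problem cannot be decided in deterministic time O(s^{ck}).
- (c) On games with s ≤ k^C, it cannot be decided in deterministic time O(2^{ck²}).

Parts (b) and (c) refer to multitape Turing machines and hold for thresholds of O(k + log s) bits.

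**Theorem 4 (approximation).** For identity penalties and 0 < ε ≤ 1, one can compute a strategy σ with val(σ,v) ≤ (1+ε)val(v) for all v. The running time and the number of memory states are (2k/ε)^{O(k)}s^{O(1)}.

### Tools

We use the following theorem [7,8]. In a finite mean-payoff game with integer weights, both players have positional strategies that are optimal from all vertices. These strategies and the values are computable in time polynomial in the number of vertices and the largest absolute weight.

We also use attractors. If a player can force a visit to a set in a finite arena, then a positional strategy does so without repeating a vertex before the visit.

The potential in Section 3 is the minimal initial credit familiar from energy games [9]. Counting configurations of low cost also appears in work on average-energy games [10]. The decomposition in Section 4 follows a standard pattern [11].

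## 2. Types

The *type* of (v,t) is (v, {j : t_j > 0}). The type after a move depends only on the old type and the new vertex. Types therefore form an arena with n vertices. A play is winning exactly when every condition is closed infinitely often.

**Lemma 5.** The cost of a play depends only on its sequence of types, and is unchanged by deleting a finite prefix. Hence val(τ) is well defined for each type τ. If Player 0 wins from τ, then val(τ) ≤ B. Otherwise val(τ) = ∞.

*Proof.* If some condition eventually stays open, its penalty tends to infinity and the cost is ∞. Otherwise, two plays with the same types coincide once every condition has been closed. A finite prefix does not affect the limit superior. It remains to prove the bound B.

Let Z be the set of types from which Player 0 wins. Player 1 cannot leave Z, and winning strategies stay in Z. From any type in Z, Player 0 can therefore force, within Z and in at most n−1 moves, a type in which a given condition j is closed.

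She does this for j = 1,…,k cyclically, beginning each phase with one move inside Z. Every condition is then closed at least once in every kn steps. Eventually all waiting times are at most kn, so the cost is at most B. ∎

## 3. Cores with small waiting times

A *subarena* is a nonempty set U of types, each having a successor in U. Let G_U be the game in which both players must keep the type in U. Let λ(U) be the least value of a type in G_U.

A *core* of U is a finite, nonempty, strongly connected graph D of configurations and moves of G_U that contains

- exactly one move from each of its Player 0 nodes, and
- all moves of G_U from each of its Player 1 nodes.

Let μ(D) be the largest mean of p on a cycle of D. Every infinite path in D has cost at most μ(D).

**Lemma 6.** If λ(U) ≤ B, then U has a core D with μ(D) ≤ λ(U) in which all waiting times are at most T.

*Proof.* Fix γ with λ(U) < γ ≤ B+1. We find a core with μ(D) ≤ γ and waiting times at most T. There are only finitely many cores with this bound on waiting times, so letting γ decrease to λ(U) proves the lemma.

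**Step 1: a potential.** For a configuration x of G_U, define

$$h(x)=\inf_\sigma\ \sup_{x_0x_1\dots}\ \sup_{m\ge0}\ \sum_{i<m}\bigl(p(x_i)-\gamma\bigr)\ \in[0,\infty].$$

Here σ ranges over Player 0's strategies in G_U, and x_0x_1… over the plays from x consistent with σ.

The potential is finite somewhere. Indeed, since γ > λ(U), from some configuration there is a strategy σ all of whose plays have cost less than γ. If h were infinite everywhere, every history consistent with σ would have a proper consistent extension on which the total sum of p−γ is positive. Repeating this would give a consistent play of cost at least γ.

Suppose h(x) < ∞. Separating the first move in the definition of h gives

$$h(y)\le h(x)+\gamma-p(x).\tag{1}$$

This holds for every successor y if x belongs to Player 1. If x belongs to Player 0, it holds for a successor y minimising h, and we fix one such successor. These moves form a graph on {h < ∞} in which every edge satisfies (1).

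**Step 2: a core.** Call x *cheap* if p(x) < γ. All waiting times in a cheap configuration are below θ, so there are at most sθ^k cheap configurations.

By (1), h can increase only on an edge leaving a cheap node, and then by at most γ. Hence h is bounded on the nodes reachable from any fixed node of our graph. Since p(x) ≤ h(x)+γ, the penalty p is bounded there too. The reachable set is therefore finite.

Let D be a bottom strongly connected component of this set. It is a core, and summing (1) around a cycle gives μ(D) ≤ γ.

Let T_j be the largest waiting time of condition j in D, and put R = max_D h − min_D h.

**Step 3: two estimates.** First,

$$(\min_D h,\ \max_D h]\ \subseteq\bigcup_{x\in D\text{ cheap}}\bigl(h(x),\,h(x)+\gamma\bigr].\tag{2}$$

To see this, take a number ξ in the left-hand interval, and a path in D from a minimiser of h to a maximiser. Some edge x→y on the path has h(x) < ξ ≤ h(y). By (1), x is cheap and ξ ≤ h(x)+γ.

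Second, for all integers 1 ≤ a ≤ T_j,

$$\sum_{u=a}^{T_j}\bigl(f_j(u)-\gamma\bigr)\le R.\tag{3}$$

Every node of D has a predecessor in D. If a node has j-th waiting time u ≥ 2, its predecessors have j-th waiting time u−1. Going backwards from a node attaining T_j thus gives a path with j-th waiting times a, a+1,…,T_j. Extend it by one edge and sum (1) to obtain (3).

**Step 4: arbitrary penalties.** By (2), R ≤ sθ^kγ. If T_j ≥ θ, then (3) with a = θ gives (T_j−θ+1)γ ≤ R. In all cases T_j < θ+sθ^k ≤ 2sθ^k.

**Step 5: comparing configurations of one type.** From now on the penalties are polynomial, which includes the identity. Thus f_j(u) ≥ u and f_j(2u) ≤ 2^d f_j(u). Put

$$T^*=\max_jT_j,\qquad L=\max_j f_j(T_j).$$

Let x = (v,t) and x′ = (v,t′) be cheap nodes of D of the same type. Set δ_j = max(t′_j−t_j, 0). Then δ_j ≤ T_j and Σ_j δ_j ≤ p(x′) < γ.

From x′, let Player 0 copy the moves that D prescribes from x. This is possible because the available moves depend only on types. Each resulting play is paired with a path in D from x having the same types. By (1) and h ≥ 0, all partial sums of p−γ on that path are at most h(x).

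If δ_j = 0, condition j is never more expensive in the play from x′. If δ_j > 0, then until j is first closed, the two waiting times are u and u+δ_j, where u runs through distinct values in [1,T_j]. Afterwards they agree. Hence

$$h(x')-h(x)\le\sum_j\sum_{u=1}^{T_j}\bigl(f_j(u+\delta_j)-f_j(u)\bigr).$$

For identity penalties the right-hand side is at most Δ := γT^*. For polynomial penalties, the inner sum telescopes to at most δ_j f_j(2T_j), so the right-hand side is at most Δ := 2^dγL.

Consequently, the intervals in (2) that belong to any one type lie in a single interval of length Δ+γ. There are n types, so

$$R\le n(\Delta+\gamma).\tag{4}$$

**Step 6: identity penalties.** We may assume T^* ≥ 1. Apply (3) with a = 1 to a condition attaining T^*, and use (4):

$$\tfrac12T^*(T^*+1)\le\gamma T^*+n\gamma(T^*+1).$$

Since B = k²n and n ≥ 2,

$$T^*\le2(n+1)\gamma\le2(n+1)(k^2n+1)\le5k^2n^2.$$

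**Step 7: polynomial penalties.** Since T^* ≤ L, it suffices to show L ≤ T. This is clear if L ≤ 2^{d+1}γ.

Otherwise choose j with f_j(T_j) = L. If T_j ≥ 1, apply (3) with a = ⌈T_j/2⌉. The sum has at least T_j/2 terms, each at least 2^{−d}L−γ ≥ 2^{−d−1}L. By (4),

$$2^{-d-2}T_jL\le n\gamma(2^dL+1)\le2^{d+1}n\gamma L.$$

Thus T_j ≤ 2^{2d+3}n(B+1), which also holds if T_j = 0. It follows that L = f_j(T_j) ≤ W(2^{2d+3}n(B+1))^d. ∎

## 4. Proof of Theorem 1

**Decomposition.** Let U_1 be the set of all types. While U_i is nonempty and λ_i := λ(U_i) ≤ B, do the following.

1. Take a core D_i of U_i from Lemma 6, and let C_i be its set of types.
2. Let A_i be Player 0's attractor to C_i within U_i.
3. Put U_{i+1} = U_i∖A_i.

The process stops because each A_i is nonempty. By induction, every nonempty U_i is a subarena that Player 0 has no edge to leave.

A strategy of Player 0 in the full game therefore restricts to a strategy in G_{U_i}, with fewer consistent plays. Likewise, a strategy in G_{U_i} restricts to G_{U_{i+1}}. Hence

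$$\operatorname{val}(\tau)\ge\lambda_i\quad(\tau\in U_i),\qquad\lambda_1\le\lambda_2\le\cdots.\tag{5}$$

Types left at the end have value greater than B, so they are losing by Lemma 5.

**The strategy.** Choose a representative configuration for each type. For a type in C_i, choose a node of D_i. For any other type, choose the configuration whose waiting times are all 0 or 1.

Player 0 maintains a *virtual configuration* z of the same type as the true one. Initially z is the representative. After each move she updates z by the ordinary rule. If the result is not a node of one of the cores, she replaces it by the representative of its type.

The sets C_i are disjoint, so z ∈ D_i whenever the type is in C_i. There she plays the move that D_i prescribes at z. In A_i∖C_i she plays her attractor strategy, and elsewhere she makes a fixed arbitrary move. The memory is the vector part of z, which has at most (T+1)^k values.

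**Optimality.** Consider a consistent play at a type in A_i. Unless Player 1 leaves U_i, the play spends at most |A_i|−1 positions in A_i∖C_i, and then z follows a path in D_i. If he leaves U_i, the play enters some A_{i′} with i′ < i.

So z eventually follows an infinite path in some D_{i′} with i′ ≤ i. By Lemma 5, the true play has the same cost as this path. That cost is at most λ_{i′} ≤ λ_i. By (5), the strategy is optimal.

**Waiting times.** Along a path in D_i, a condition is open for at most T consecutive positions. The play visits each A_i during at most one interval of time. A condition is therefore open for at most

$$\sum_i(|A_i|-1+T)\le\sum_i|A_i|\,T\le nT$$

consecutive positions.

**Algorithm.** As in [1], form a mean-payoff game on the configurations with waiting times at most nT. Moves out of x have weight p(x). Moves that exceed the bound lead to a sink whose loop has weight 1+Σ_j f_j(nT), larger than all other weights. Player 0 minimises.

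If v is winning, the strategy above avoids the sink and guarantees val(v). Conversely, a strategy guaranteeing less than the sink weight must avoid the sink, and so has the same value in the RR game.

Thus the mean-payoff value at the initial configuration of v is val(v) if v is winning, and is the sink weight otherwise. An optimal positional strategy gives an optimal finite-state strategy for the RR game. The running time follows from [8]. ∎

*Remark.* For f_j(t) = 2^t, this game has exponentially many vertices and weights of exponential bit length, so [8] does not give exponential time. The quasipolynomial mean-payoff algorithm announced in the preprint [14] would do so. None of our theorems depends on that preprint.

## 5. Storing data in waiting times

The lower bounds rest on one identity. A condition that stays open for u positions incurs total identity penalty φ(u) = u(u+1)/2, and

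$$\varphi(I+\delta)+\varphi(I-\delta)=I(I+1)+\delta^2.\tag{6}$$

We store a number in the request times of two conditions. Player 0 later has to recall it, and (6) charges her for any error.

### Programs

A *program* Π has finitely many Boolean variables and |Π| instructions, one of them initial. An instruction does one of the following:

- sets a variable to a constant and continues;
- tests a variable and branches;
- lets a specified player choose between two successor instructions;
- skips;
- raises an *alarm* and continues.

A *state* consists of an instruction and a valuation. Initially all variables are 0. Call Π *safe* if Player 0 can avoid alarms forever from the initial state. Call it *doomed* if Player 1 can force an alarm from every state.

The *counter program* on S variables increments them as a binary number modulo 2^S forever. It has O(S) instructions, no choices and no alarms.

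**Proposition 7.** Let m, r ≥ 1, and let Π have at most mr variables. One can construct an RR game with identity penalties, a vertex v and a rational β with these properties:

1. If Π is safe, then val(v) = β.
2. If Π is doomed, then val(v) > β.
3. If Π is the counter program on mr variables, then every optimal finite-state strategy has at least 2^{mr}/s memory states, where s is the number of vertices.

The construction has two forms.

- **Form A** has 2m+1 conditions and O(|Π|m4^r) vertices, and is built in time polynomial in |Π|, m and 2^r. Every play from v is winning. Player 1 has choices only if he has choices in Π.
- **Form B** has O(m+r) conditions. Its size and construction time are polynomial in |Π|, m and r.

In both forms, β has O(k + log s) bits.

*Proof.* Put q = 2^r. After adding unused variables, divide the variables into m words of r bits. Word i has two conditions, i⁺ and i⁻. One further condition is used for alarms.

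**Frames.** A play consists of *frames*, each simulating one instruction of Π. A frame has m slots followed by a final part.

At the start of slot i, Player 0 announces a number y ∈ {0,…,q−1} as the content of word i. If the current instruction sets or tests a variable of this word, it is executed on y, and any test outcome is remembered. Let z be the resulting word, so z = y unless a bit was changed. We say that z is *written*.

The slot continues with 4q *ticks*, numbered from 0. Four of them carry events:

| Tick | Event |
|---|---|
| y | answer i⁺ |
| 2q−1−y | answer i⁻ |
| 2q+z | request i⁺ |
| 4q−1−z | request i⁻ |

In the final part, an alarm instruction requests and then answers the alarm condition, at a fixed total penalty α ≥ 1. The next instruction is then selected, by the appropriate player if there is a choice.

In both forms, all announcements will have the same length, and so will all final parts. Every tick will have the same length ℓ, with its event at its last position. Hence all frames have the same length F.

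**Cost of a sequence of frames.** Suppose z is written in slot i, and y is announced in slot i of the next frame. Put I = F−2qℓ. Then i⁺ is open for I+ℓ(y−z) positions, and i⁻ for I−ℓ(y−z) positions. By (6), their total penalty is I(I+1)+ℓ²(y−z)².

Let y_{g,i} and z_{g,i} be the words announced and written in frame g. For g ≥ 2 put

$$E_g=\alpha\cdot[\text{frame }g\text{ raises an alarm}]+\ell^2\sum_i(y_{g,i}-z_{g-1,i})^2.$$

All waiting times are below 2F. We may therefore compute the cost at frame boundaries, charging each waiting period to the frame in which it ends. The cost is

$$\beta+\frac1F\limsup_{N\to\infty}\frac1N\sum_{g=2}^NE_g,\qquad\text{where }\beta=\frac{mI(I+1)}F+\kappa.\tag{7}$$

Here κ is a constant accounting for auxiliary conditions, specified below.

**Form A.** A vertex records the current instruction, its test outcome if known, the position in the frame, and the current announcement y. This takes O(|Π|mq²) vertices, with ℓ = 1 and κ = 0. Every play from the start v of the initial frame is a sequence of frames, and hence is winning.

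**Form B.** First implement the frames by a program Π′ with r′ = 3r+2 variables, holding y, z and the tick number. Its instructions record the current instruction of Π, the test outcome and the slot.

An announcement consists of r binary choices by Player 0 and the computation of z. The four special tick numbers have binary representations 00y, 01ȳ, 10z and 11z̄, where the bar denotes bitwise complement. A tick compares the tick number with these, increments it modulo 4q, and ends with a skip labelled by the event due, if any.

Announcements, ticks and final parts are acyclic routines of size O(r). Padding with skips gives them the required fixed lengths. Thus Π′ has size polynomial in |Π|, m and r.

To turn Π′ into an arena, we use challenges of the kind found in the exponential waiting-time example of [1]. For each variable a of Π′, add conditions (a,0) and (a,1). Between instructions, (a,b) will be open exactly when a has value b. The start vertex v requests all (a,0). For each (a,b), add a sink that requests nothing and answers every condition except (a,b).

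Replace each instruction of Π′ by a block that takes ℓ_0 = 2r′+2 steps to traverse. It begins with an entry vertex of Player 0. Then, for each variable a in turn:

1. Player 0 declares a bit b by moving to a vertex of Player 1 that answers (a,b).
2. Player 1 either moves to the sink for (a,1−b), or continues to a vertex of Player 0 that requests (a,b′). Here b′ = b unless the instruction sets a, in which case b′ is the assigned value.

The block ends with an exit vertex. This vertex carries the instruction's event and implements its branch or choice. For a test, the declared value of the tested variable is remembered in the vertices until the exit.

If Player 0 declares a wrong bit, Player 1 can leave a request open forever, at cost ∞. We therefore need only consider strategies that always declare these bits correctly. Under such a strategy, a play entering a sink has cost 0, and Player 1 is never forced to enter one. All other plays are sequences of frames.

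In each block, each variable of Π′ starts one waiting period of length ℓ_0−1. So (7) holds with κ = r′φ(ℓ_0−1)/ℓ_0. In both forms, the formula for β gives the stated bit length.

**Property 1.** By (7), val(v) ≥ β. If Π is safe, Player 0 announces zeros in the first frame, and afterwards always announces the words last written. She makes her choices by her safe strategy. Then every E_g is 0.

**Property 2.** Let H be the number of states of Π. Player 1 avoids the sinks and uses a positional attractor strategy towards the alarms. He applies it to the current instruction and the words last written.

Any H consecutive frames after the first contain either an announcement that differs from the word last written, or an alarm. So one of them has E_g ≥ 1. By (7), the cost is at least β+1/(FH).

**Property 3.** The counter program is safe, so val(v) = β. Take an optimal strategy with M memory states, and consider its unique play from v that avoids the sinks. This play is ultimately periodic with period at most sM.

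Vertices that begin frames occur nowhere else, so the period is a whole number of frames. The vertices of a frame determine its announced and written words. Hence (E_g) is ultimately periodic. By (7) and optimality its mean is 0, so it is eventually 0.

From then on, the frames follow a run of the counter program. All 2^{mr} valuations are therefore written within one period, and sM ≥ 2^{mr}. ∎

## 6. Proofs of Theorems 2 and 3

Finitely many wrong announcements do not change the cost. We therefore need programs that restart from any state.

Say that a program with a designated instruction *accept* is *accepting* if Player 0 can force a visit to that instruction from the initial state.

**Lemma 8.** From such a program Π with S variables, one can construct in polynomial time a program Π* with O(S + log|Π|) variables. It is safe if Π is accepting, and doomed otherwise. No choice instructions are added.

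*Proof.* Add a counter of S+⌈log|Π|⌉+1 bits. The program Π* begins with a restart routine that zeroes all variables and jumps to the initial instruction of Π. The instruction *accept* jumps to the restart routine. On every other transition of Π, insert a routine that increments the counter. On overflow it raises an alarm and restarts.

If Π is accepting, Player 0 can force acceptance within |Π|2^S steps of Π, so she avoids overflow forever.

Suppose Π is not accepting. From any state of Π*, every run eventually reaches the beginning of the restart routine, through acceptance or overflow. From there, Player 1 can avoid acceptance until the counter overflows. ∎

The next lemma is the simulation of Chandra, Kozen and Stockmeyer [12]. We include it to make the constants explicit.

**Lemma 9.** Fix a deterministic one-tape Turing machine that accepts by halting in a designated state on a blank cell 0. Suppose it halts on a nonempty input w in fewer than 2^e steps, where |w| < 2^e. In time polynomial in |w| and e, one can construct a program that is accepting exactly when the machine accepts w. It has at most 2e+2 variables and O(|w|e) instructions. Only multiplicative constants in the size and running time depend on the machine.

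*Proof.* Regard halted configurations as repeating forever. The variables hold a time and a signed tape position. The current instruction records a claim about that cell at that time: its symbol, and the machine's state if the head is there.

The first claim is that cell 0 shows acceptance at time 2^e−1. While the time is positive, Player 0 names contents for the cell and its two neighbours one step earlier. The program checks that they imply the claim. Player 1 selects one of them as the new claim, and the time and position are updated.

At time 0 the claim is compared with the initial configuration, and the program accepts if it is correct. Any failed check leads to an idle loop.

A true claim can be supported by three true claims, while every support for a false claim contains a false claim. This proves correctness. The comparison at time 0 takes O(|w|e) instructions, and the rest takes O(e). ∎

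### Proof of Theorem 2

For polynomial penalties, B ≤ kW(kn)^d. Hence log T is polynomial in the input length, and Theorem 1 gives membership in EXPTIME.

Suppose Player 1 has no choices. Then val(v) ≤ β exactly when the finite graph of Section 4 has a reachable simple cycle of mean at most β, other than the sink loop. Its configurations, the cycle length and the accumulated weight all have polynomial bit length. We can guess the path and cycle step by step, so Savitch's theorem gives membership in PSPACE.

For EXPTIME-hardness, apply Lemma 9 with e polynomial in |w|, then Lemma 8, and then Form A with r = 1.

For PSPACE-hardness, translate a deterministic polynomial-space machine and its input into a polynomial-size program without choices. The variables hold the tape, and the instructions record the state and head position. Again apply Lemma 8 and Form A with r = 1. ∎

### Proof of Theorem 3

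Games can be padded with isolated looping vertices and with conditions that are never requested. It therefore suffices to use at most s vertices and at most k conditions. We take C sufficiently large and c sufficiently small.

**(a)** Apply Proposition 7 to the counter program on mr variables.

If s ≥ 2^k, use Form A with m = ⌊(k−1)/2⌋ and r = ⌊(log s)/4⌋. It has O(k²√s log s) vertices, which is at most s. The memory required is at least 2^{mr}/s = s^{Ω(k)}. This suffices because s2^k ≤ s².

If k^C ≤ s < 2^k, use Form B with m = r = ⌊ηk⌋, for a small absolute constant η > 0. It has at most k conditions and at most k^C vertices. The memory required is at least 2^{m²−k} = 2^{Ω(k²)}. This suffices because s2^k ≤ 4^k.

**(b)** Write N for the input length, and let a ≥ 1 be an integer. By the time hierarchy theorem [15], some language is decidable in time O(N^{2a}) but not in time O(N^a). A one-tape machine decides it in time O(N^{4a}).

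For large N, apply Lemmas 9 and 8 with r = ⌈log N⌉ and e = 5ar. The resulting program has at most c_1ar variables, for an absolute integer constant c_1.

Form A with m = c_1a has 2c_1a+1 conditions. For large N, its size and the total construction time are at most N^{c_2}, for an absolute constant c_2.

Given k, choose a = ⌊(k−1)/(2c_1)⌋. An O(s^{ck}) algorithm would decide the language in time O(N^{c_2}+N^{c_2ck}). For small c and large k this is O(N^a), a contradiction.

**(c)** Take a language decidable in time O(2^{2N²}) but not in time O(2^{N²}). For large N, apply Lemmas 9 and 8 with e = 5N². Then use Form B with r = N and m = O(N).

In polynomial time this produces a game with k = Θ(N) conditions and at most k^C vertices. For small c, an O(2^{ck²}) algorithm would decide the language in time O(2^{N²}), a contradiction. ∎

## 7. Proof of Theorem 4

We round request times more coarsely as they grow older, in the spirit of exponential histograms [13]. All conditions share one clock.

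Let b = 5k²n³ be the waiting-time bound from Theorem 1, and put K = 1+⌈1/ε⌉. The *level* of u ∈ ℕ is 0 if u < 2K. It is i ≥ 1 if K2^i ≤ u < K2^{i+1}.

**The estimates.** Let π denote the current position in the play. Consider an open condition that was opened at position a, so its waiting time is t = π−a+1. We maintain a number u for it as follows.

- When the condition opens, set u = 0.
- At each later step at which it remains open, increment u.
- If the increment makes u = K2^i for some i ≥ 1, and 2^i does not divide π−u, add a further 2^{i−1}.

The extra addition keeps u in level i. By induction, whenever u has level i,

$$\pi-u=2^i\lfloor a/2^i\rfloor.\tag{8}$$

Thus t ≤ u+1 ≤ t+2^i−1. Since 2^i−1 ≤ (u+1)/K at every level,

$$t\le u+1\le\frac K{K-1}\,t\le(1+\varepsilon)t.\tag{9}$$

**The finite game.** Put Λ = ⌈log 2b⌉. Form a mean-payoff game whose vertices record the arena vertex, π mod 2^Λ, and the number u for each open condition. The weight is the sum of the estimates u+1. If an estimate exceeds 2b, move to a sink of weight 2kb+1. Only levels at most Λ arise, so the stored residue suffices for the updates.

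By (8), a number u of level i is congruent to π modulo 2^i. For a fixed stored residue, it therefore has at most 2K possible values at level 0 and K at each higher level. The number of reachable vertices is at most

$$1+s\,2^\Lambda\bigl(K(\Lambda+2)+1\bigr)^k.$$

We have 2^Λ ≤ 4b and Λ = O(k + log s). Moreover,

$$(k+\log s)^k\le k^k\exp(\log s)\le k^ks^2.$$

So the number of reachable vertices and the largest weight are both (2k/ε)^{O(k)}s^{O(1)}. We can construct and solve the game within a bound of the same form.

**Correctness.** Let v be winning, since otherwise there is nothing to prove. By (9), the strategy of Theorem 1 avoids the sink and guarantees mean weight at most (1+ε)val(v).

An optimal positional strategy of the finite game therefore also avoids the sink and achieves this guarantee. By (9), the true penalties never exceed the weights. The induced finite-state strategy σ thus satisfies val(σ,v) ≤ (1+ε)val(v). ∎
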